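# Construction of a stable blow-up solution for semilinear heat equations with a general nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a solution of $u_t=\Delta u+f(u)$ which blows up at one point $a$ according to the law $F(u)\sim T-t+|x-a|^2/(4\log f(u))$, where $F(u)=\int_u^\infty dz/f(z)$, and we prove that this behavior is stable in $L^\infty$. The main assumption is $f'F=o(\log f)$, and it cannot be relaxed to $|f'F|\le \ell\log f$ for any $\ell>0$. The proof reduces the problem to finite dimensions by barriers and averaging in time, and ends with a topological argument.

## 1. Introduction

This paper concerns the equation
$$u_t=\Delta u+f(u),\qquad u(0)=u_0\in L^\infty(\mathbb R^n),\tag{1}$$
in any dimension $n\ge1$. The function $f\in C^1(\mathbb R)$ is positive on some interval $[u_1,\infty)$ with $u_1>0$, and
$$F(u)=\int_u^\infty\frac{dz}{f(z)}<\infty\qquad(u\ge u_1).$$
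We assume that, as $u\to+\infty$,
$$f'(u)F(u)=o(\log f(u)),\tag{2}$$
$$\log\frac1{F(u)}+\int_{u_1}^u\frac{|f'|}{f}\le C\log f(u).\tag{3}$$
For nondecreasing $f$, condition (3) only says that $F\ge f^{-C}$.

Problem (1) has a unique maximal solution, which is classical for $t>0$. If its existence time $T$ is finite, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. We call $a$ a blow-up point if $u$ is unbounded in every neighborhood of $(a,T)$.

Stable blow-up with a prescribed profile was obtained by Bressan [1] for $f=e^u$. For $f=|u|^{p-1}u$, Bricmont and Kupiainen [2] and Merle and Zaag [13] constructed solutions with the profile
$$\varphi(z)=\Big(p-1+\frac{(p-1)^2}{4p}|z|^2\Big)^{-\frac1{p-1}},\qquad z=\frac{x-a}{\sqrt{(T-t)|\log(T-t)|}},$$
and stability was proved in [13].

Nguyen and Zaag [14] extended this to $f=|u|^{p-1}u+h(u)$, with $p$ Sobolev subcritical, in two cases:

- $h^{(j)}(u)=O(|u|^{p-j}/\log^\alpha|u|)$ for $j=0,1$, with $\alpha>1$;
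- $h=\mu|u|^{p-1}u/\log^\alpha(2+u^2)$, with $\alpha>0$.

They proved convergence to $\varphi$ in $W^{1,\infty}$ at the rate $|\log(T-t)|^{-\varrho}$, for $\varrho<\min\{\alpha-1,\frac12\}$ and $\varrho<\min\{\alpha,\frac12\}$ respectively. Duong, Nguyen and Zaag [6] then treated $f=|u|^{p-1}u\log^\alpha(2+u^2)$.

For wider classes of $f$, the profile is known for radially decreasing solutions. Following Chabi and Souplet [5] and Chabi [3], the most general result we know is due to Chabi [4]. It assumes that $f$ is $C^2$, that $f/\log f$ is convex at infinity, and that
$$f'F=q_f+o(|\log F|^{-\alpha_0})\quad\text{for some }q_f\in[1,\infty),\ \alpha_0>\tfrac12.\tag{4}$$
Under time monotonicity or a subcriticality condition, it gives
$$u\sim F^{-1}\Big(T-t+\frac{|x|^2}{4q_f|\log|x|^2|}\Big).$$
Without symmetry, Fujishima, Ichiya and Ioku [8] obtain the leading behavior of type I solutions for $|x-a|=O(\sqrt{T-t})$, under a condition like (4) and restrictions on $n$. Chabi and Souplet [5, Example 2.1] ask for the largest class of $f$ for which their description holds.

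We study the corresponding question for existence and stability. In our result, $f'F$ need not converge, stay bounded or keep a sign.

**Theorem 1 (Existence of a blow-up solution and its profile).** *Assume (2) and (3). There is a nonnegative $\hat u_0\in C_c(\mathbb R^n)$ whose solution $u$ has the following properties.*

*i) It blows up at a finite time $T$ at exactly one point $a$, and it stays bounded outside every neighborhood of $a$.*

*ii) As $(x,t)\to(a,T)$, we have $u(x,t)\to+\infty$ and*
$$F(u(x,t))=(1+o(1))\Big(T-t+\frac{|x-a|^2}{4\log f(u(x,t))}\Big).\tag{5}$$
*If $f'F$ is bounded, the term $o(1)$ is $O(\theta^{-1}\log\theta)$, where $\theta=|\log F(u(x,t))|$.*

*iii) As $t\to T$, $u(t)$ converges locally uniformly on $\mathbb R^n\setminus\{a\}$ to a function $u_*$, and*
$$F(u_*(x))\log f(u_*(x))\sim\tfrac14|x-a|^2\quad\text{as }x\to a.$$

**Remark 1.** Conditions (2) and (3) hold whenever $0<\liminf f'F\le\limsup f'F<\infty$. In particular they hold for all the nonlinearities listed above. They also hold in the following cases, for which (4) fails.

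- $f=u^p(2+\sin(k\log u))$ with $p>1$ and $k\neq0$. For large $k$, this function is not monotone near infinity.
- $f=u^{p+\frac{p-1}2\sin\log\log u}$ with $p>1$. Here $\log f/|\log F|$ oscillates, so $F(u)/(T-t)$ has no limit in the usual variable $z$.
- $f=u\exp((\log u)^\gamma)$ with $0<\gamma<1$. Here $f'F\sim\gamma^{-1}(\log u)^{1-\gamma}$ is unbounded, and the profile lives on the larger scale $\sqrt{T-t}\,|\log(T-t)|^{1/(2\gamma)}$.
- $f=u\exp((\log\log u)^\gamma)$ with $\gamma>1$.

In the setting of [14], we obtain a better rate under weaker assumptions.

**Corollary 2 (Perturbations of a power).** *Let $p>1$ and $f=|u|^{p-1}u+h(u)$, where $h\in C^1(\mathbb R)$, $h(u)=o(u^p)$ and $h'(u)=O(u^{p-1})$ as $u\to+\infty$. With $s=-\log(T-t)$, the solution of Theorem 1 satisfies*
$$\Big\|(T-t)^{\frac1{p-1}}u(a+\cdot\,\sqrt{T-t},t)-\varphi\Big(\frac{\cdot}{\sqrt s}\Big)\Big\|_{W^{1,\infty}(\mathbb R^n)}\to0.$$
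*If $h(u)=O(u^p/\log^\alpha u)$ for some $\alpha>0$, this norm is $O(s^{-\alpha}+s^{-1}\log s)$.*

The next statement shows that the order of growth in (2) is optimal.

**Proposition 3 (Failure of the law beyond (2)).** *Suppose that $f(u)\to\infty$ and $f'F/\log f\to\ell\in(0,1)$. Then no solution of (1) satisfies ii) of Theorem 1.*

**Remark 2.** Proposition 3 applies to $f=u\log^\beta u$ with $\beta>2$, which satisfies (3) and has $\ell=1/(\beta-1)$. Blow-up for such sources is governed by a Hamilton–Jacobi equation (Galaktionov and Vázquez [10]), and our proof uses this idea.

**Remark 3.** The denominator $\log f(u)$ already appears in [5, Theorem 3.1], which gives an upper bound for radially decreasing solutions when $f/\log f$ is convex and $\int^\infty(\log f)/f<\infty$. Unlike [3, 4, 5], we do not describe all radially decreasing solutions. We do not claim that (3) is necessary.

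The proof has the two parts introduced in [2, 13] and used in [14]: a reduction to the expanding modes, and a topological argument for those modes. Using comparison away from the core goes back to Bressan [1]. We work with the unknown $F(u)$, following Fujishima and Ioku [9] and [4, 8]. Since there is no limiting equation around which to linearize, three further ingredients are needed.

- The profile and the barriers are defined implicitly, by writing $T-t$ as a function of $x$ and $F(u)$. One pair of barriers then covers the whole region outside the parabolic core, up to time $T$.
- The barriers contain a corrector, in the spirit of Evans [7], which absorbs the oscillations of $f'F$ without using $f''$.
- The equation for the neutral mode is integrated by averaging in time. This is where $\log f$ replaces $q_f|\log F|$.

We apply the topological argument to the blow-up time and point, with the initial datum held fixed. This interpretation of the parameters comes from [13], and it gives stability along with existence.

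**Theorem 4 (Stability).** *There is a neighborhood $\mathcal U$ of $\hat u_0$ in $L^\infty(\mathbb R^n)$ such that the conclusions of Theorem 1 and Corollary 2 hold for every $u_0\in\mathcal U$. The map $u_0\mapsto(T,a)$ is continuous on $\mathcal U$.*

## 2. Formulation of the problem

**Functions attached to $f$.** For $\theta\ge\theta_1$, with $\theta_1$ large, put
$$\Lambda(\theta)=\log f\big(F^{-1}(e^{-\theta})\big),\qquad\lambda=\frac1\Lambda,\qquad Q=\Lambda',\qquad V(\theta)=\int_{\theta_1}^\theta(1+|Q|).$$
If $\theta=-\log F(u)$, then $\Lambda=\log f(u)$ and $Q=f'(u)F(u)$. Hence (2) and (3) give, for large $\theta$,
$$1+|Q|=o(\Lambda),\qquad\Lambda\le V\le C\Lambda.\tag{6}$$

Fix a smooth nonincreasing function $\eta$, tending to $0$, such that
$$1+|Q|\le\eta\Lambda,\qquad|\eta'|+|\eta''|\le C\eta/\theta.$$
One choice is $\eta(\theta)=2\int_0^\infty e^{-\sigma}\eta_1(\sigma\theta)\,d\sigma$, where $\eta_1(\theta)$ is the supremum of $(1+|Q|)/\Lambda$ on $[\max(\theta,\theta_1),\infty)$. The derivative bounds follow by differentiating the kernel and using the monotonicity of $\eta_1$. Set
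$$E(\theta)=\int_{\theta_1}^\theta\eta\,(1+|Q|),\qquad\varepsilon=E/\Lambda.$$
Since $\eta V\le E=o(V)$, we have for large $\theta$
$$\lambda\le\eta\le\varepsilon\to0,\qquad|\Lambda'|\le\eta\Lambda,\qquad0\le E'\le\eta E.\tag{7}$$
So the logarithmic derivatives of $\lambda,\eta,\varepsilon$ tend to zero, and a bounded shift of $\theta$ multiplies these functions by $1+o(1)$. If $Q$ is bounded, we take $\eta=C/\theta$, and then $\varepsilon\le C\theta^{-1}\log\theta$.

**The equation for $F(u)$.** Where $u>u_1$, the function $v=F(u)$ satisfies
$$\mathcal P[v]:=v_t-\Delta v+1+Q(-\log v)\frac{|\nabla v|^2}{v}=-\frac{u_t-\Delta u-f(u)}{f(u)}.\tag{8}$$
Thus (1) reads $\mathcal P[v]=0$.

**The profile.** For $x\in\mathbb R^n$ and small $v>0$, write
$$\theta=-\log v,\qquad X=\frac{|x|^2}{4v},\qquad\zeta=X\lambda(\theta),\qquad H_0(x,v)=v\Big[1-\Big(X-\frac n2\Big)\lambda(\theta)\Big].$$
We define $\Phi(x,\tau)$ by $H_0(x,\Phi)=\tau$, that is,
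$$\Phi=\tau+\frac{|x|^2-2n\Phi}{4\Lambda(-\log\Phi)},\tag{9}$$
on the set $\mathcal O_r=\{|x|\le4r,\ 0\le\tau\le r\}\setminus\{(0,0)\}$ with $r$ small.

To justify this, fix a small $\bar v$. The function $v\Lambda(-\log v)$ is increasing and vanishes at $0^+$. So for fixed $x$, the set $\{v\le\bar v:\zeta\le4\}$ is an interval, on which $\partial_vH_0=1+O(\eta)$. At its left end, $H_0$ is negative if $x\ne0$ and tends to $0$ if $x=0$. At its right end, $H_0\ge\bar v/2>r$ if $r$ is small. Hence there is exactly one root.

The function $\Phi$ is $C^1$, increases with $|x|$, and tends to $0$ at $(0,0)$. With $\lambda,\eta,\varepsilon$ evaluated at $-\log\Phi$, it satisfies
$$\Phi\ge\tfrac\tau2,\qquad\lambda|x|^2\le8\Phi,\qquad\tfrac12\le\Phi_\tau\le2,\qquad|\nabla\Phi|\le\lambda|x|\le\sqrt\Phi.\tag{10}$$
With the same convention, we measure errors by
$$W_\eta(x,\tau)=\eta\lambda\,(\Phi+|x|^2),\qquad W_\varepsilon(x,\tau)=\varepsilon\lambda\,(\Phi+|x|^2)\le9\varepsilon\Phi.$$
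If $\tau=e^{-s}$ is small and $|y|\le\Lambda(s)^{1/3}$, then $\tau/2\le\Phi(y\sqrt\tau,\tau)\le2\tau$, and (9) gives
$$\frac{\Phi(y\sqrt\tau,\tau)}\tau=1+\lambda(s)\Big[\frac{|y|^2-2n}4+O\big(\eta(s)(1+|y|^2)\big)\Big].\tag{11}$$

**Similarity variables.** Given $(T,a)$, we use the variables of Giga and Kohn [11] and set
$$y=\frac{x-a}{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad w=\frac{v}{T-t},\qquad g=\Lambda(s)(w-1).$$
In these variables, $\Lambda,\lambda,\eta,\varepsilon,E$ are evaluated at $s$. Equation (1) becomes
$$g_s=\mathcal Lg+\lambda Q(s)g-\lambda Q(s-\log w)\frac{|\nabla g|^2}w,\qquad\mathcal L=\Delta-\frac y2\cdot\nabla+1.\tag{12}$$
The operator $\mathcal L$ is self-adjoint in $L^2_\rho$, where $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$. It acts on Hermite polynomials of degree $m$ as multiplication by $1-m/2$.

Fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $q=\chi_0(|y|\lambda^{1/4})\,g$ and decompose
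$$q=q_0+q_1\cdot y+\tfrac14(y\cdot By-2\operatorname{tr}B)+q_-.\tag{13}$$
Here $q_-=P_-q$ is orthogonal in $L^2_\rho$ to the polynomials of degree at most $2$, and
$$B=\int q\,k\rho\,dy=2\int D^2q\,\rho\,dy,\qquad k(y)=\tfrac12\,y\otimes y-I.$$
We write $\mathbf q=(q_0,q_1)\in\mathbb R^{1+n}$ and $\|\psi\|_*=\sup_y e^{-|y|^2/16}|\psi(y)|$.

## 3. Proof of the existence and stability of the blow-up profile

We first introduce the barriers, the initial data and a shrinking set. We then show that the solution can leave this set only through $\mathbf q$, and choose $(T,a)$ so that it never leaves. The theorems and the corollary are derived at the end.

The parameters $M,A,r,s_0,\delta$ are fixed in this order. Constants $C,c>0$ never depend on $r,s_0,\delta$. They do not depend on $M$ or $A$ until that parameter has been fixed.

### 3.1. Barriers, initial data and the shrinking set

**Lemma 5 (Barriers).** *There are $c_1,C_1>0$ such that, for each $A\ge0$ and $r\le r(A)$, there are $C^2$ functions $v_\pm^A$ on $\mathcal O_r$ with the following properties.*

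*i) $\pm\mathcal P[v^A_\pm(x-a,T-t)]>0$ for all $(T,a)$, and $\frac12\le\partial_\tau v_\pm^A\le2$.*

*ii) $|v_\pm^A-\Phi|\le C_1(W_\eta+AW_\varepsilon)\le\Phi/2$.*

*iii) $\pm(v_\pm^0-\Phi)\ge-C_1\eta\lambda\Phi$ everywhere, and $\pm(v_\pm^0-\Phi)>0$ where $\Phi\ge2\tau$.*

*iv) $\pm(v_\pm^A-\Phi)\ge(c_1A-C_1)W_\varepsilon$ where $|x|^2\ge8n\tau$.*

*Proof.* See Appendix A. ∎

Put $\tau_0=e^{-s_0}$, $T_0=4\tau_0$, $\eta_0=\eta(s_0)$, $\lambda_0=\lambda(s_0)$, and
$$\hat u_0(x)=\chi_0\Big(\frac{|x|}{2r}\Big)F^{-1}(\Phi(x,T_0)).$$
Let $L-1$ be the value of $F^{-1}(\Phi(x,0)/2)$ at $|x|=r/4$. For $|x|\ge r/4$, both $\hat u_0$ and $F^{-1}(v_-^A)$ are at most $L-1$. Note that $L$ does not depend on $s_0$.

**Lemma 6 (Comparison).** *Let $A=0$ or $A>C_1/c_1$, and let $s_0$ be large. Let $|a|\le\sqrt{\tau_0}$ and $0\le t_1\le t_2<T_\pm\le5\tau_0$. Let $u$ solve (1) on $[0,t_2]$, with $\|u_0-\hat u_0\|_{L^\infty}\le\tau_0$, with $u(t_1)$ continuous, and with $u\le L$ on $\{|x|=r/2\}\times(0,t_1]$.*

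*Let $\Omega$ be either the cylinder $\{|x|\le r\}\times[t_1,t_2]$, or its part where $|x-a|^2\ge8n(T_+-t)$. Suppose that*
$$F^{-1}\big(v_+^A(x-a,T_+-t)\big)\le u\le F^{-1}\big(v_-^A(x-a,T_--t)\big)\tag{14}$$
*holds on the bottom of $\Omega$ and, in the second case, on its inner boundary. Then (14) holds in $\Omega$, and $|u|\le L+1$ for $|x|\ge r/2$ and $t\le t_2$.*

*Proof.* Let $t_3\in[t_1,t_2]$ be the largest time up to which $u\le L$ on $|x|=r/2$. Since $t_3\le5\tau_0$ is small, comparison with solutions of $z'=f(z)$ gives $-1\le u\le L+1$ for $|x|\ge r/2$ and $t\le t_3$. In that region, $u$ and $u_t-\Delta u$ are therefore bounded independently of $s_0$.

As $s_0\to\infty$, $u_0$ tends to the continuous function $F^{-1}(\Phi(\cdot,0))$ uniformly on $r/2\le|x|\le2r$. Local estimates for the heat equation then give
$$\sup_{|x|=r,\ 0<t\le t_3}|u(x,t)-F^{-1}(\Phi(x,0))|\to0,$$
uniformly over the solutions considered. By Lemma 5 iii) or iv), we have $v_-^A(x,0)<\Phi(x,0)<v_+^A(x,0)$ on $|x|=r$. So (14) holds on $|x|=r$ up to time $t_3$ when $s_0$ is large.

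By (8), the left and right sides of (14) are a subsolution and a supersolution of (1). Hence (14) holds in $\Omega$ up to time $t_3$. This gives $u\le L-1$ on $|x|=r/2$ at time $t_3$, so $t_3=t_2$. ∎

The candidates for the blow-up time and point are
$$T=T_0-M\eta_0\lambda_0\tau_0\,d_0,\qquad a=2M\eta_0\sqrt{\tau_0}\,d_1,\qquad d=(d_0,d_1)\in\mathcal D,\tag{15}$$
where $\mathcal D$ is the closed ball of radius $2$ in $\mathbb R^{1+n}$. The solution $u$ does not depend on $d$, but $g$ and $q$ do.

**Definition 7 (Shrinking set).** We write $g(s)\in\mathcal V(s)$ if $g(\cdot,s)$ is defined for $|y|\le\Lambda^{1/3}$ and
$$|g(y,s)|\le n(1+|y|^2)\quad\text{for }|y|\le\Lambda^{1/3},\qquad|\mathbf q(s)|\le M\eta(s).$$

**Lemma 8 (Initial data).** *Let $M\ge1$, let $r$ be small and let $s_0$ be large. There is $\delta>0$ such that the following holds for all $d\in\mathcal D$ and all $u_0$ in $\mathcal U=\{\|u_0-\hat u_0\|_{L^\infty}<\delta\}$.*

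*i) The solution exists on $[0,\frac72\tau_0]$, and $u\le L$ on $|x|=r/2$ during this time.*

*ii) For $|x|\le r$ and $\tau_0\le T-t\le e\tau_0$,*
$$|v(x,t)-\Phi(x-a,T-t)|\le CMW_\eta(x-a,T-t).$$
*In particular, $|g|\le\frac34n(1+|y|^2)$ for $|y|\le\Lambda^{1/3}$ and $s\in[s_0-1,s_0]$.*

*iii) $\big\|q(s_0)-M\eta_0(d_0+d_1\cdot y)-\frac14(|y|^2-2n)\big\|_*\le C\eta_0$.*

*Proof.* Take first $u_0=\hat u_0$. Let $T_\pm=T_0\pm C_2\eta_0\lambda_0\tau_0$ with $C_2$ large. Lemma 5 i) and iii) give
$$v_-^0(x,T_-)\le\Phi(x,T_0)\le v_+^0(x,T_+).$$
Apply Lemma 6 on the full cylinder, with $A=0$, $a=0$ and $t_1=0$. It bounds the solution, which therefore exists up to time $\frac72\tau_0$, and it gives $u\le L-1$ on $|x|=r/2$.

The function $e^{-\theta}\eta\lambda$ is decreasing, so $W_\eta(x,\tau)\ge c\eta_0\lambda_0\tau_0$ for $\tau\ge\tau_0/2$. Lemma 5 i) and ii) now give
$$|v(x,t)-\Phi(x,T_0-t)|\le CW_\eta(x,T_0-t)\qquad(|x|\le r,\ 0<t\le\tfrac72\tau_0).\tag{16}$$
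By continuous dependence on the data, i) and (16) hold on $\mathcal U$, with a larger $C$, if $\delta\le\tau_0$ is small enough.

For ii), consider the segment from $(x,T_0-t)$ to $(x-a,T-t)$. By (10), $\Phi$ and $W_\eta$ vary by bounded factors along it, and the variation of $\Phi$ is at most
$$2|T-T_0|+C\lambda|a|(|x|+|a|)\le CMW_\eta.$$
With (16), this proves the first claim. The second follows from (11).

For iii), at $s=s_0$ we have $T_0-t=\tau_0(1+M\eta_0\lambda_0d_0)$ and $x=\sqrt{\tau_0}(y+2M\eta_0d_1)$. Take $s_0$ so large that $M^2\eta_0\le1$. Then (16) and (11) give
$$g(y,s_0)=M\eta_0(d_0+d_1\cdot y)+\tfrac14(|y|^2-2n)+O\big(\eta_0(1+|y|^2)\big)$$
on the support of the cut-off. The cut-off adds an error of norm $O(e^{-c\sqrt{\Lambda(s_0)}})=O(\eta_0)$. ∎

### 3.2. Reduction to a finite dimensional problem

**Proposition 9 (Control of the solution by $\mathbf q$).** *One can fix $M,A,r$ so that the following holds for large $s_0$. Let $u_0\in\mathcal U$, $d\in\mathcal D$ and $s_1\ge s_0$. Suppose that $u$ exists on $[0,T-e^{-s_1}]$ and that $g(s)\in\mathcal V(s)$ on $[s_0,s_1]$.*

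*i) (Global estimate) For $T-\tau_0\le t\le T-e^{-s_1}$,*
$$\begin{aligned}|F(u(x,t))-\Phi(x-a,T-t)|&\le CW_\varepsilon(x-a,T-t)&&\text{if }|x|\le r,\\ |u(x,t)|&\le L+1&&\text{if }|x|\ge r.\end{aligned}\tag{17}$$

*ii) (Reduction) $|g|\le\frac34n(1+|y|^2)$ for $|y|\le\Lambda^{1/3}$ and $s\in[s_0,s_1]$.*

*iii) (Transversality) If $|\mathbf q(s_1)|=M\eta(s_1)$, then $(|\mathbf q|/\eta)'(s_1)>0$.*

We use two auxiliary estimates, proved in Appendix B.

**Lemma 10 (Gradient bound).** *Let $G$ be $C^{2,1}$ on $\{|\xi|\le1\}\times[-1,0]$, with $|G|\le m$ and $|G_\sigma-\Delta G|\le N|\nabla G|^2$. Then $|\nabla G(0,0)|\le Cm\,e^{CNm}$, where $C=C(n)$.*

**Lemma 11 (Decay of the negative part).** *For $\sigma>0$,*
$$\|e^{\sigma\mathcal L}P_-\psi\|_*\le Ce^{-\sigma/2}\|\psi\|_*,\qquad\|\nabla e^{\sigma\mathcal L}P_-\psi\|_*\le Ce^{-\sigma/2}(1+\sigma^{-1/2})\|\psi\|_*.$$

The proof of Proposition 9 has three steps. We estimate all modes except the neutral one, then the neutral mode, and finally the solution outside the core.

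#### Step 1: A priori estimates and transversality

Let $s\in[s_0,s_1]$, $\tau=e^{-s}$ and $|y|\le2\Lambda^{1/4}$. Consider
$$G(\xi,\sigma)=\frac{\Lambda(s)}\tau\Big[v\big(a+\sqrt\tau(y+\xi),\,T-\tau(1-\sigma)\big)-\tau(1-\sigma)\Big].$$
Definition 7 and Lemma 8 ii) give $|G|\le C(1+|y|^2)$ and $\tau/2\le v\le3\tau$ on the unit cylinder. By (8), $|G_\sigma-\Delta G|\le C\eta|\nabla G|^2$. Since $\eta$ is small, Lemma 10 gives $|\nabla g|\le Ce^{|y|^2/100}$. Therefore, on $\mathbb R^n$,
$$|q|\le n(1+|y|^2),\qquad|\nabla q|\le Ce^{|y|^2/100}.\tag{18}$$

Put $\vartheta=s-\log(1+\lambda q)$. Then $|\vartheta-s|\le2\lambda|q|\le1$, so $|Q(\vartheta)|\le C\eta\Lambda$. From (12),
$$q_s=\mathcal Lq+\mathcal N,\qquad\mathcal N=\lambda Q(s)q-\lambda Q(\vartheta)|\nabla q|^2+R.\tag{19}$$
For $|y|\le\Lambda^{1/4}$ we have $R=\lambda Q(\vartheta)|\nabla q|^2(1-1/w)$. Elsewhere, $|R|\le Ce^{|y|^2/50}$. Since $e^{-c\sqrt\Lambda}\le C\lambda^2\le C\eta\lambda$, it follows that
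$$\|R\|_*\le C\eta\lambda,\qquad\|\mathcal N\|_*\le C\eta.\tag{20}$$

Projecting (19) gives
$$|q_0'-q_0|+|q_1'-\tfrac12q_1|+|B'|\le C\eta,\tag{21}$$
with $C$ independent of $M$. Thus $|\mathbf q|'\ge\frac12|\mathbf q|-C\eta$ where $\mathbf q\neq0$. As $\eta$ is nonincreasing, iii) holds for large $M$. We fix such an $M$, large enough that Lemma 8 iii) also gives
$$\Big|\frac{\mathbf q(s_0)}{M\eta_0}-d\Big|\le\frac12.\tag{22}$$

By Lemma 8 iii), $\|q_-(s_0)\|_*\le C\eta_0$. Also $\eta(\sigma)\le e^{(s-\sigma)/4}\eta(s)$ for $s_0\le\sigma\le s$. Duhamel's formula, Lemma 11 and (20) then give
$$\|q_-\|_*\le C\eta\quad\text{on }[s_0,s_1],\qquad\|\nabla q_-\|_*\le C\eta\quad\text{on }[s_0+1,s_1].\tag{23}$$

Finally, multiplying (19) by $q_s\rho$ and integrating gives
$$\|q_s\|_{L^2_\rho}^2+\frac12\frac d{ds}\|\nabla q\|_{L^2_\rho}^2=\int(q+\mathcal N)q_s\rho\,dy.$$
By (18) and (20), every interval $\mathcal I\subset[s_0,s_1]$ of length at most $1$ satisfies
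$$\int_{\mathcal I}\|q_s\|^2_{L^2_\rho}\,ds\le C.\tag{24}$$

#### Step 2: Control of the neutral mode

We have no modulus of continuity for $Q$, so we cannot replace $Q(\vartheta)$ by $Q(s)$ pointwise. We can do so after integration in time.

**Lemma 12 (Averaging).** *Let $P$ be $Q$ or $|Q|$, and let $[s',s'']\subset[s_0,s_1]$. If $|\Gamma|+|\Gamma_s|\le Ce^{|y|^2/10}$ on this interval, then*
$$\Big|\int_{s'}^{s''}\!\!\int\big(P(\vartheta)-P(s)\big)\Gamma\rho\,dy\,ds\Big|\le CE(s'').$$

*Proof.* Let $Z(y,s)=\int_s^{\vartheta(y,s)}P$. Then $|Z|\le C\eta|q|$ and
$$P(\vartheta)-P(s)=Z_s+P(\vartheta)\frac{(\lambda q)_s}{1+\lambda q}.$$
The last term is bounded by $C\eta(|q_s|+|q|)$. We integrate $Z_s\Gamma$ by parts in $s$. Since $e^{|y|^2/10}\in L^2_\rho$, the quantity to be estimated is at most
$$C+C\int_{s'}^{s''}\eta\,(1+\|q_s\|_{L^2_\rho})\,ds\le C+C\int_{s'}^{s''}\eta\,ds\le CE(s'').$$
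Here we used (24) and $E\ge\eta\Lambda\ge1$. ∎

We claim that
$$|B(s)-I|\le C\varepsilon(s)\quad\text{on }[s_0,s_1].\tag{25}$$
For $s\le s_0+1$, this follows from Lemma 8 iii) and (21). For later times, we work on the largest interval starting at $s_0+1$ on which $|B-I|\le\frac12$, and we set $Y=\Lambda B^{-1}$. By (19) and (20),
$$B'=\lambda Q(s)B-\lambda\int Q(\vartheta)|\nabla q|^2k\rho\,dy+O(\eta\lambda).$$
Since $\Lambda'=Q$, the first term cancels in the equation for $Y$:
$$Y'=\int Q(\vartheta)|\nabla q|^2B^{-1}kB^{-1}\rho\,dy+O(\eta).$$

We have $\nabla q=\frac12By+q_1+\nabla q_-$. So (18), (23) and $|q_1|\le M\eta$ give
$$\big||\nabla q|^2-\tfrac14|By|^2\big|\,|k|\le C\eta\,e^{|y|^2/10}.$$
Let $\Gamma=\frac14|By|^2B^{-1}kB^{-1}$. Since $\int\frac14|By|^2k\rho\,dy=B^2$, we have $\int\Gamma\rho\,dy=I$. Hence
$$(Y-\Lambda I)'=\int\big(Q(\vartheta)-Q(s)\big)\Gamma\rho\,dy+O\Big(\eta\int\big(1+|Q(\vartheta)|\big)e^{|y|^2/10}\rho\,dy\Big).$$

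We integrate in time. By (21), Lemma 12 applies to the first term, which contributes $O(E)$. For the second term, Lemma 12 with $P=|Q|$ and the weight $\eta e^{|y|^2/10}$ bounds the contribution by
$$CE+C\int_{s_0}^s\eta\,(1+|Q|)\le CE.$$
Since $Y-\Lambda I=O(E)$ at $s_0+1$, we obtain $|Y-\Lambda I|\le CE$. This means $|B^{-1}-I|\le C\varepsilon$. For large $s_0$, the bound $|B-I|\le\frac12$ is therefore never reached, and (25) follows.

#### Step 3: Deriving conclusions i) and ii)

By (13), (23), (25) and Definition 7,
$$\big|g-\tfrac14(|y|^2-2n)\big|\le C\varepsilon\quad\text{for }|y|^2\le8n.$$
With (11), this yields
$$|v(x,t)-\Phi(x-a,T-t)|\le C_3W_\varepsilon(x-a,T-t)\tag{26}$$
for $|x-a|^2\le8n(T-t)$. By Lemma 8 ii), (26) also holds for $t=T-\tau_0$ and $|x|\le r$. The constant $C_3$ does not depend on $A$, $r$ or $s_0$.

Fix $A$ with $c_1A-C_1\ge C_3$, and then a small $r\le\min\{r(0),r(A)\}$. Apply Lemma 6 outside the paraboloid, with $T_\pm=T$, $t_1=T-\tau_0$ and $t_2=T-e^{-s_1}$. Its hypotheses hold by (26), Lemma 5 iv) and Lemma 8 i). Its conclusion, together with Lemma 5 ii) and (26), gives (17).

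For $|y|\le\Lambda^{1/3}$, (17) and (11) give
$$|g|\le\big(\tfrac n2+C\varepsilon\big)(1+|y|^2).$$
This proves ii) for large $s_0$ and completes the proof of Proposition 9. ∎

### 3.3. Solution of the finite dimensional problem

Fix $u_0\in\mathcal U$. We show that there is $d\in\mathcal D$ for which $u$ exists on $[0,T)$ and $g(s)\in\mathcal V(s)$ for all $s\ge s_0$.

If $|\mathbf q(s_0)|>M\eta_0$, set $s_*(d)=s_0$. Otherwise $g(s_0)\in\mathcal V(s_0)$ by Lemma 8, and we let $s_*(d)$ be the supremum of the times $s_1$ satisfying the hypotheses of Proposition 9. Suppose that $s_*(d)<\infty$ for every $d$.

In the second case, (17) shows that $u$ continues beyond $T-e^{-s_*}$. By Proposition 9 ii), the pointwise condition in Definition 7 holds slightly beyond $s_*$, also for nearby values of $d$. Hence $|\mathbf q(s_*)|=M\eta(s_*)$. By transversality, $|\mathbf q|<M\eta$ on $[s_0,s_*)$, and $|\mathbf q|>M\eta$ just after $s_*$. Since $\mathbf q$ is continuous in $(s,d)$, it follows that $s_*$ is continuous on $\mathcal D$.

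The map
$$\Psi(d)=\frac{\mathbf q(s_*(d))}{|\mathbf q(s_*(d))|}$$
is then continuous from $\mathcal D$ to the unit sphere. If $|d|=2$, (22) gives $s_*=s_0$ and $\Psi(d)\cdot d>0$. By Brouwer's theorem, $-2\Psi$ has a fixed point $d$. This point satisfies $|d|=2$ and $\Psi(d)\cdot d=-2$, which is a contradiction.

Thus, for each $u_0\in\mathcal U$, there is a pair $(T,a)$ of the form (15) such that (17) holds for all $t\in[T-\tau_0,T)$.

### 3.4. Deriving Theorems 1 and 4

Since $W_\varepsilon\le9\varepsilon\Phi$, (17) gives
$$F(u(x,t))=(1+O(\varepsilon))\,\Phi(x-a,T-t)\qquad(|x|\le r),\tag{27}$$
with $\varepsilon$ evaluated at $-\log\Phi$. The function $\Phi$ tends to zero only at $(0,0)$. Together with the second line of (17), this proves i), and shows that $u\to+\infty$ at $(a,T)$.

By (7) and (27), $\log f(u)=(1+O(\varepsilon))\Lambda(-\log\Phi)$. Inserting this in (9) gives (5) with relative error $O(\varepsilon)$. This proves ii), including the rate for bounded $f'F$.

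Away from $a$, the solution is bounded, hence locally Hölder continuous up to time $T$ by parabolic regularity. So $u_*$ exists. Letting $t\to T$ in (5), with its error $O(\varepsilon)$, gives iii).

These arguments apply to every $u_0\in\mathcal U$. To prove continuity, let $u_{0,j}\to u_0$ in $\mathcal U$, and let $(T',a')$ be a limit point of the bounded sequence $(T_j,a_j)$. By continuous dependence, $u$ satisfies (17) with $(T',a')$ for $T'-\tau_0<t<\min\{T,T'\}$. If $T'>T$, then $u$ is bounded up to $T$, which is false. So $T'\le T$, and $u(a',t)\to\infty$ as $t\to T'$. Hence $(T',a')=(T,a)$. ∎

### 3.5. Deriving Corollary 2

Here $Q$ is bounded and $\Lambda(\theta)=\frac p{p-1}\theta+O(1)$, so (2) and (3) hold. Let $u_0\in\mathcal U$. Set $U(y,s)=(T-t)^{1/(p-1)}u(x,t)$, $\psi=U-\varphi(y/\sqrt s)$ and
$$\gamma(s)=\frac{\log s}s+\sup\Big\{\frac{|h(z)|}{z^p}:z\ge e^{\frac s{2(p-1)}}\Big\}.$$

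Let $s$ be large and $|y|\le s^p$. By (9), $-\log\Phi=s+O(\log s)$. Then (9) and (27) give
$$F(u)=(T-t)\Big(1+\frac{(p-1)|y|^2}{4ps}\Big)\Big(1+O\Big(\frac{\log s}s\Big)\Big).$$
In particular $u\ge e^{s/(2(p-1))}$, so $F(u)=\frac{u^{1-p}}{p-1}(1+O(\gamma))$. Therefore $|\psi|\le C\gamma$ in this region. For $|y|\ge s^p$, the monotonicity of $\Phi$ in $|x|$ and (17) give $|U|+\varphi(y/\sqrt s)\le C/s$. Hence $\|\psi(s)\|_{L^\infty}\le C\gamma(s)$.

Since $-\frac z2\cdot\nabla\varphi-\frac\varphi{p-1}+\varphi^p=0$, we have $\psi_s=(\mathcal L-1)\psi+G$, where
$$G=-\frac\psi{p-1}+|U|^{p-1}U-\varphi^p+e^{-\frac{ps}{p-1}}h(u)+(\Delta_y-\partial_s)\big[\varphi(y/\sqrt s)\big].$$
The solution $u$ is bounded below. Treating separately the values of $u$ below and above $e^{s/(2(p-1))}$, we find $\|G(s)\|_{L^\infty}\le C\gamma(s)$.

Mehler's formula (see Appendix B) gives $\|\nabla e^{\sigma(\mathcal L-1)}\|_{L^\infty\to L^\infty}\le C\sigma^{-1/2}$ for $\sigma\le1$. Duhamel's formula on $[s-1,s]$ then yields $\|\nabla\psi(s)\|_{L^\infty}\le C\gamma(s-1)$. Both claims follow. ∎

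## Appendix A. Proof of Lemma 5

We use the variables $\theta,X,\zeta$ of Section 2, in the region where $\zeta\le4$ and $\theta$ is large. A constant $K\ge1$ will be fixed below. The lower bound on $\theta$ may depend on $A$ and $K$. The constants in $O(\cdot)$ depend on neither.

**Definition of the barriers.** Let $\beta=1/(\Lambda\mp AE)$. Then $\beta=(1+o(1))\lambda$, $|\beta'|\le C\eta\lambda$, and
$$\beta-\lambda=\pm A\varepsilon\beta,\qquad\pm(\beta'+Q\beta^2)=AE'\beta^2\ge0.\tag{28}$$
Since $\beta$ is only $C^1$, we regularize it in two ways.

First, mollify $\beta$ at scale $\lambda(j)$ on $[j-1,j+1]$ for each large integer $j$, and patch the results with a smooth partition of unity made of integer translates. This gives a smooth function $\hat\beta$ with
$$\hat\beta-\beta=O(\eta\lambda^2),\qquad\hat\beta'=O(\eta\lambda),\qquad\hat\beta''=O(\eta).\tag{29}$$

Second, for $\mu>0$, let
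$$\tilde\beta(\theta,\mu)=\int_0^\infty e^{-\sigma}\beta(\theta+\mu\sigma)\,d\sigma.$$
By (6), $|\beta'|\le C\eta(\theta)\lambda(\theta)$ on $[\theta,\infty)$. Putting one derivative on $\beta$ and the second on the kernel, we see that $\tilde\beta$ is $C^2$ and
$$|\tilde\beta-\beta|\le C\eta\lambda\mu,\qquad|\nabla_{\theta,\mu}\tilde\beta|+\mu|\nabla^2_{\theta,\mu}\tilde\beta|\le C\eta\lambda.\tag{30}$$
Integration by parts gives $\tilde\beta-\mu\tilde\beta_\theta=\beta$, and so
$$\mu\tilde\beta_{\theta\theta}=\tilde\beta_\theta-\beta'.\tag{31}$$

From now on, $\tilde\beta$ and its partial derivatives are evaluated at $\mu=(1+X)\hat\beta^2=O(\lambda)$. Set
$$b(X,\theta)=\tilde\beta(\theta,\mu),\qquad S=\eta(\hat\beta-X^2\hat\beta^2),$$
$$\mathcal H=1-Xb+\tfrac n2\hat\beta\pm KS,\qquad H_\pm(x,v)=v\,\mathcal H(X,\theta).$$
We will define $v_\pm^A$ by $H_\pm(x,v_\pm^A)=\tau$.

Let $D=\partial_\theta+X\partial_X$, which is $-v\partial_v$ at fixed $x$. Let $J=\partial_vH_\pm=\mathcal H-D\mathcal H$. If $H_\pm(x,v(x,t))=T-t$, then $v_t=-1/J$ and $\nabla v=-\mathcal H_X\,x/(2J)$. Differentiating once more, we get
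$$J\,\mathcal P[v]=J-1+\frac n2\mathcal H_X+X\mathcal H_{XX}+\frac{2X\mathcal H_X\,D(\mathcal H_X)}J+\frac{X\mathcal H_X^2}{J^2}(QJ-DJ).\tag{32}$$

**Estimates of the terms in (32).** Put $\omega=\eta(\lambda+\zeta^2)$. For large $\theta$ we have $K\eta\le1$. Since $\zeta\sqrt\lambda\le\lambda+\zeta^2$, we also have
$$\eta\lambda+K\eta\lambda\zeta+\eta\zeta(\lambda+\zeta)=O(\omega).$$

By (29), the quantities $X\mu_X$, $D\mu$ and $D(X\mu_X)$ are $O(\mu)$. Moreover $\mu_{XX}=0$ and $D^2\mu=O(1)$. The chain rule and (30) give
$$|b-\beta|+|Xb_X|+|X^2b_{XX}|+|Db-\tilde\beta_\theta|=O(\eta\lambda^2),$$
$$|D(Xb_X)|+|D^2b-\tilde\beta_{\theta\theta}|=O(\eta\lambda).$$
By (29) and the bounds on $\eta'$ and $\eta''$,
$$S-DS=(1+o(1))\,\omega,\qquad D(S-DS)=O(\omega\eta/\lambda),$$
$$|S_X|+|XS_{XX}|+|D(S_X)|=O(\eta\lambda\zeta).$$

Now $\mathcal H_X=-b-Xb_X\pm KS_X$ and $J=1+XDb+\frac n2(\hat\beta-\hat\beta')\pm K(S-DS)$. It follows that
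$$\mathcal H_X=-\beta+O(\omega),\qquad|X\mathcal H_{XX}|+|D(\mathcal H_X)|=O(\omega),$$
$$J-1=X\tilde\beta_\theta+\tfrac n2\beta\pm K(1+o(1))\omega+O(\omega),\qquad DJ=X\tilde\beta_{\theta\theta}+O(\omega/\lambda).$$
The same formulas show that $J=1+o(1)$, and that both $J$ and $-\mathcal H_X/\beta$ equal $1+O(\lambda+\zeta)$.

For the last term of (32), identity (31) gives
$$X^2\beta^2\tilde\beta_{\theta\theta}=\frac{X^2}{1+X}\frac{\beta^2}{\hat\beta^2}(\tilde\beta_\theta-\beta')=X(\tilde\beta_\theta-\beta')+O(\eta\lambda).$$
Both $X(\tilde\beta_\theta-\beta')$ and $XQ\beta^2$ are $O(\eta\zeta)$, and $X\beta^2=O(\lambda)$. Hence
$$\frac{X\mathcal H_X^2}{J^2}(QJ-DJ)=XQ\beta^2-X(\tilde\beta_\theta-\beta')+O(\omega).$$

When we add the terms of (32), the contributions $X\tilde\beta_\theta$ and $\frac n2\beta$ cancel. We are left with
$$J\,\mathcal P[v]=X(\beta'+Q\beta^2)\pm K(1+o(1))\omega+O(\omega).$$
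By (28), we can fix $K$, independent of $A$, so that $\pm\mathcal P[v]>0$.

**Conclusion.** We have $J=1+o(1)$ and $\mathcal H=1-\zeta+o(1)$. So the argument following (9) defines $v_\pm^A$ on $\mathcal O_r$ for $r\le r(A)$. These functions are $C^2$, and $\partial_\tau v_\pm^A=1/J$. This proves i).

By the mean value theorem, $J^*(v_\pm^A-\Phi)=(H_0-H_\pm)(x,\Phi)$ for some $J^*\in[\frac12,2]$. Evaluating at $v=\Phi$ and using (28)–(30), with $K$ now fixed, we get
$$\pm J^*\,\frac{v_\pm^A-\Phi}\Phi=A\varepsilon\beta\Big(X-\frac n2\Big)+K\eta X^2\hat\beta^2+O(\eta\lambda).$$
This gives ii) for small $r$, and the first part of iii). If $\Phi\ge2\tau$, then (9) gives $\zeta\ge\frac12$, which proves the second part. If $|x|^2\ge8n\tau$, then $\Phi\le\tau+\lambda|x|^2/4\le|x|^2/(4n)$. So $X\ge n$, and iv) follows. ∎

## Appendix B. Proof of Lemmas 10 and 11

**Proof of Lemma 10.** We follow the classical method for equations with quadratic growth in the gradient (see [12]), keeping track of the constants. Let $\mathcal C_R=\{|\xi|\le R\}\times[-R^2,0]$, and let $o_R$ be the oscillation of $G$ on $\mathcal C_R$.

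*Small oscillation.* For $z\in\mathcal C_1$, let $R(z)$ be the largest $R$ with $z+\mathcal C_R\subset\mathcal C_1$. Let $m_1=\max R(z)|\nabla G(z)|$. At a maximum point $z$, apply the interior gradient estimate for the heat equation on $z+\mathcal C_{\nu R(z)}$, where $0<\nu\le\frac12$. On this cylinder $|\nabla G|\le2m_1/R(z)$, so
$$m_1\le C_0\big(o_1/\nu+4\nu Nm_1^2\big).$$
Suppose that $No_1\le\epsilon_0:=1/(32C_0^2)$. If $m_1>4C_0o_1$, the choice $\nu=2C_0o_1/m_1$ gives $m_1\le\frac34m_1$, which is impossible. After scaling, we conclude that
$$No_R\le\epsilon_0\quad\Longrightarrow\quad|\nabla G(0,0)|\le4C_0\,o_R/R.\tag{33}$$

*Large oscillation.* Suppose that $No_R>\epsilon_0$. Replacing $G$ by $-G$ if necessary, we may assume that $G\le\sup_{\mathcal C_R}G-o_R/2$ on at least half of the ball $|\xi|\le R/2$ at time $-R^2$. The function
$$1-\exp\big(N(G-\sup\nolimits_{\mathcal C_R}G)\big)$$
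is a nonnegative supersolution of the heat equation, and it is at least $1-e^{-\epsilon_0/2}$ on that set. By the positivity of the Dirichlet heat kernel of a ball, it is at least $c=c(n)>0$ on $\mathcal C_{R/2}$. Hence $No_{R/2}\le No_R-c$.

Starting from $No_1\le2Nm$, we reach the hypothesis of (33) after at most $1+2Nm/c$ halvings of $R$. The lemma follows. ∎

**Proof of Lemma 11.** Mehler's formula reads
$$e^{\sigma\mathcal L}\psi(y)=e^\sigma\int\psi\big(e^{-\sigma/2}y+\sqrt{1-e^{-\sigma}}\,\xi\big)\rho(\xi)\,d\xi.$$
The argument of $\psi$ has squared length at most $|y|^2+|\xi|^2$. Moving derivatives onto $\rho$, we obtain
$$\|\nabla^je^{\sigma\mathcal L}\psi\|_*\le Ce^{(1-j/2)\sigma}(1-e^{-\sigma})^{-j/2}\|\psi\|_*,\qquad0\le j\le3.$$
Since $P_-$ is bounded for $\|\cdot\|_*$, this settles the case $\sigma\le1$.

For $\sigma\ge1$, use the estimate with $j=3$. The derivatives of $e^{\sigma\mathcal L}P_-\psi$ of order at most $2$ have zero mean with respect to $\rho$. Any function $\phi$ with zero mean satisfies $\|\phi\|_*\le C\|\nabla\phi\|_*$, by integration along rays. Applying this three times finishes the proof. ∎

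## Appendix C. Proof of Proposition 3

Suppose that a solution satisfies ii) of Theorem 1. Put $\Lambda_\tau=\Lambda(-\log\tau)$. Since $\Lambda'/\Lambda\to\ell<1$, we have $\Lambda_\tau\to\infty$ and $\tau\Lambda_\tau\to0$ as $\tau\to0$. For $|\xi|\le1$ and $1\le\sigma\le2$, define
$$Z^\tau(\xi,\sigma)=\tau^{-1}F\big(u(a+\sqrt{\tau\Lambda_\tau}\,\xi,\,T-\tau\sigma)\big).$$
By (5), uniformly on this set,
$$Z^\tau=(1+o(1))\Big(\sigma+\tfrac14|\xi|^2(Z^\tau)^{\ell+o(1)}\Big).$$
As $\ell<1$, the functions $Z^\tau$ are bounded above and away from zero. They therefore converge uniformly to the unique positive root $Z$ of $Z-\frac14|\xi|^2Z^\ell=\sigma$.

Let $m=\frac\ell4|\xi|^2Z^{\ell-1}\in[0,\ell)$. Then $Z$ is smooth, with $Z_\sigma=1/(1-m)$ and $\nabla Z=\xi Z^\ell/(2(1-m))$. Hence
$$Z_\sigma-1-\ell Z^{-\ell-1}|\nabla Z|^2=-\frac{m^2}{(1-m)^2}<0\qquad(\xi\ne0).\tag{34}$$

On the other hand, (8) gives
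$$Z^\tau_\sigma-1-\frac{Q(-\log(\tau Z^\tau))}{\Lambda_\tau}\,\frac{|\nabla Z^\tau|^2}{Z^\tau}=-\frac{\Delta Z^\tau}{\Lambda_\tau},$$
and the coefficient $Q/\Lambda_\tau$ tends uniformly to $\ell Z^{-\ell}$.

Fix an interior point $z_0=(\xi_0,\sigma_0)$ with $\xi_0\ne0$. The function $Z^\tau-Z-|(\xi,\sigma)-z_0|^2$ has interior maximum points which tend to $z_0$. At those points, the first derivatives of $Z^\tau$ tend to those of $Z$ at $z_0$, and $\Delta Z^\tau\le C$. In the limit, the left side of (34) is nonnegative at $z_0$. This contradicts (34). ∎
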